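\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\demo}{\noindent{\bf Proof \ }}
\newcommand{\fin}{\hfill$\square$\medskip}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}

\begin{document}

\begin{center}
{\bf PL\"UCKER IDEALS, JOINED VARIETIES AND ARITHMETICAL RANK}
\end{center}
\begin{center}
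Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{\baselineskip}

{\small {\sc Abstract.} The least number of equations defining the cone over the Grassmannian $G(k,n)$ was found by Barile \cite{ba} for $k=2$. We find it for every $k$, by extending the triangle of products that Morales \cite{mo} used for linearly joined linear spaces. Let $K$ be any field, $2\le k\le n-2$, and let $\Ical_{k,n}$ be the Pl\"ucker ideal.
\begin{itemize}
\item We prove that $\ara(\Ical_{k,n})=\binom nk-5$.
\item The main tool bounds the arithmetical rank of a union of two varieties joined along a common linear section, which need not be a linear space.
\item We obtain the analogous formula for many Schubert varieties and for many symplectic and orthogonal Grassmannians.
\item Our equations are not homogeneous in general. We show that the least number of homogeneous equations is $\binom nk-5$ or $\binom nk-4$.
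\end{itemize}}

\section{Introduction}
Let $S$ be a polynomial ring over a field $K$. The arithmetical rank $\ara(\Ical)$ of an ideal $\Ical\subset S$ is the least number of polynomials generating an ideal with the same radical as $\Ical$. If $\Ical$ is homogeneous and only forms are allowed, we write $\ara_h(\Ical)$. All equations will have coefficients in $K$, and zero sets $V(\cdot)$ are taken over an algebraic closure of $K$.

The arithmetical rank is known for only a few of the classical varieties. Bruns and Schw\"anzl \cite{bs} computed it for generic determinantal ideals, and Barile \cite{ba} for minors of symmetric matrices and for Pfaffians. B\u adescu and Valla \cite{bv} treated rational normal scrolls. Singh and Walther \cite{sw} and Varbaro \cite{va} treated certain Segre products. The ideal $\Ical_{2,n}$ is generated by Pfaffians, and Barile's theorem gives $\ara(\Ical_{2,n})=\binom n2-5$. The equations in \cite{bs} and \cite{ba} come from a straightening law on the ambient polynomial ring, and no comparable structure is known on the polynomial ring of $\bigwedge^kK^n$. To our knowledge $\ara(\Ical_{k,n})$ had not been determined for any pair with $3\le k\le n-3$. The general theorem of Eisenbud and Evans \cite{ee} gives the upper bound $\binom nk-1$. We prove in Theorem \ref{main} that
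$$\ara(\Ical_{k,n})=\binom nk-5\qquad (2\le k\le n-2)$$
in every characteristic. For instance, the ideals of $G(3,6)$, $G(3,7)$ and $G(4,8)$ have $35$, $140$ and $721$ minimal generators, and their arithmetical ranks are $15$, $30$ and $65$.

Our method comes from Morales \cite{mo}, who computed the arithmetical rank of a linearly joined union of linear spaces. He adds the components one at a time, places the products of linear forms created by each of them in a triangle, and sums along the lines by the lemma of Schmitt and Vogel \cite{sv}. Barile and Terai \cite{bt} reproved the monomial case by a determinantal argument. We combine the two constructions.

We build the Grassmannian from its Schubert cells. A cell of dimension at least five brings one new variable and costs at most one new equation. The difficulty lies in the smaller cells. They fit into two Grassmannians of lines meeting along the quadric $G(2,4)$. The ideal of this union contains a block of products of variables, as in the linearly joined case. It also contains Pfaffians, which do not have the divisibility properties required by the Schmitt--Vogel lemma. In Section 2 we show that such equations can still be put into the triangle, at the cost of a single extra line. This defines the union in a neighbourhood of itself, and a theorem of Boraty\'nski \cite{bo} removes the remaining zeros.

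In Section 3 we apply this to the Grassmannian. The new part is the upper bound. The lower bound follows the cohomological method of Newstead \cite{ne}, Bruns--Schw\"anzl \cite{bs} and Lyubeznik \cite{ly}, and we include its proof. Section 4 deals with related varieties and with homogeneous equations.

\section{Varieties joined along a linear section}

\begin{definition}\label{joined}
Let $S=K[x,a,b]$, where $x$, $a=(a_1,\dots,a_r)$ and $b=(b_1,\dots,b_s)$ are disjoint sets of variables, and let $f_1,\dots,f_c\in K[x]$. Two algebraic sets $X_1,X_2$ are {\rm joined along} $V(f,a,b)$ if
$$X_1=V(f,\alpha_1,\dots,\alpha_r,b),\qquad X_2=V(f,\beta_1,\dots,\beta_s,a)$$
for some $\alpha_1,\dots,\alpha_r\in(a)K[x,a]$ and $\beta_1,\dots,\beta_s\in(b)K[x,b]$.
\end{definition}

Thus each $X_i$ is obtained from the common section by adding as many equations as variables. Put $\fa=(a_1,\dots,a_r)$ and $\fb=(b_1,\dots,b_s)$. Since the $\alpha_i$ vanish on $V(\fa)$ and the $\beta_j$ vanish on $V(\fb)$, we have
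$$X_1\cup X_2=V\big((f)+(\alpha)+(\beta)+\fa\fb\big).\leqno(*)$$

\subsection{Equations in a triangle}
Assume $r,s\ge1$. As in \cite{mo}, arrange the generators of $\fa\fb$ in lines and sum each line:
$$\begin{array}{lc}
T_1=&a_1b_1\\
T_2=&a_2b_1+a_1b_2\\
T_3=&a_3b_1+a_2b_2+a_1b_3\\
&\cdots
\end{array}$$
In general $T_m=\sum_{i+j=m+1}a_ib_j$. We let $m$ run from $1$ to $r+s$, so that the last line is empty and $T_{r+s}=0$.

By a {\it valuation} of $S$ we mean a map $v:S\to\mathbb N\cup\{\infty\}$ obtained by composing a homomorphism from $S$ to a discrete valuation ring with the valuation of that ring. The value of an ideal is the least value of its elements, which is attained on any set of generators. The $T_m$ are the coefficients of $(\sum a_it^{i-1})(\sum b_jt^{j-1})$, so Gauss's lemma gives
\begin{equation}\label{gauss}
v(T_1,\dots,T_{r+s})=v(\fa)+v(\fb).
\end{equation}

The next lemma inserts $r$ equations into the first $r$ lines. For $s=1$ its construction is the one in Case 1 of the proof of \cite[Theorem 1]{bt}.

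\begin{lemma}\label{triangle}
Let $\fc\subset S$ be an ideal and $\psi_1,\dots,\psi_r\in\fc\,\fa^s$. There exist $\psi_{r+1},\dots,\psi_{r+s}\in\fc$ such that, for every valuation $v$ of $S$,
$$v(T_1+\psi_1,\dots,T_{r+s}+\psi_{r+s})\le r^s\,v(\psi_1,\dots,\psi_r).$$
\end{lemma}

\demo For $0\le j\le s$, let $T^{(j)}_m$ be obtained from $T_m$ by setting $b_{j+1}=\dots=b_s=0$. Then $T^{(0)}_m=0$, $T_m^{(s)}=T_m$, and $T^{(j)}_{r+j}=0$. We construct successively $\psi_{r+j}\in\fc\,\fa^{s-j}$, for $j=1,\dots,s$, so that the ideals
$$\Gcal_j=\big(T^{(j)}_m+\psi_m\ :\ 1\le m\le r+j\big)$$
satisfy $v(\Gcal_j)\le r\,v(\Gcal_{j-1})$ for all $v$. Since $\Gcal_0=(\psi_1,\dots,\psi_r)$, this will prove the lemma.

At step $j$ the elements $\psi_1,\dots,\psi_{r+j-1}$ are known and belong to $\fc\,\fa^{s-j+1}$. Consider the $r$ lines numbered $j,\dots,j+r-1$. Viewing $a$ as a column, we can write
$$\begin{pmatrix}T^{(j)}_j\\ \vdots\\ T^{(j)}_{j+r-1}\end{pmatrix}=Ba,\qquad
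\begin{pmatrix}\psi_j\\ \vdots\\ \psi_{j+r-1}\end{pmatrix}=\Lambda a .$$
Here $\Lambda$ is an $r\times r$ matrix with entries in $\fc\,\fa^{s-j}$. The $(p,i)$ entry of $B$ is $b_{j+p-i}$ if $p\le i<p+j$, and zero otherwise. So $B$ is upper triangular with $b_j$ on the diagonal, and
$$\psi_{r+j}:=\det(B+\Lambda)-b_j^r$$
belongs to $\fc\,\fa^{s-j}$.

The entries of $(B+\Lambda)a$ lie in $\Gcal_j$. By Cramer's rule $a_i\det(B+\Lambda)\in\Gcal_j$ for all $i$. Also $\psi_{r+j}\in\Gcal_j$, because $T^{(j)}_{r+j}=0$. Hence $a_ib_j^r\in\Gcal_j$, so $(a_ib_j)^r\in\Gcal_j$ and $v(\Gcal_j)\le r\,v(b_j\fa)$. Finally $T^{(j)}_m-T^{(j-1)}_m\in b_j\fa$, so that $\Gcal_{j-1}\subset\Gcal_j+b_j\fa$. It follows that $v(\Gcal_j)\le r\,v(\Gcal_{j-1})$.\fin

\subsection{Arithmetical rank of joined varieties}
We need Boraty\'nski's theorem \cite{bo} in the following form. We recall the argument to make clear that no hypothesis on heights is involved.

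\begin{lemma}[Boraty\'nski]\label{bor}
Let $\Ical$ and $\Fcal=(g_1,\dots,g_m)$, $m\geq 1$, be ideals of a polynomial ring $S$ over $K$. If $V(\Ical)$ is an open and closed subset of $V(\Fcal)$, then $\ara(\Ical)\le m$.
\end{lemma}

\demo Write $\Fcal=\Jcal\Jcal'$ with $\rad\Jcal=\rad\Ical$ and $\Jcal+\Jcal'=S$. Choose $e\in\Jcal$ and $e'\in\Jcal'$ with $e+e'=1$. The ideal $\Jcal_0=(g_1,\dots,g_{m-1})+\Jcal^{(m-1)!}$ has the same radical as $\Ical$. Over $S_{e'}$ it is generated by the row $(g_1,\dots,g_{m-1},g_m^{(m-1)!})$, and over $S_e$ by the row $(1,0,\dots,0)$.

Over $S_{ee'}$ the row $(g_1,\dots,g_m)$ is unimodular. By Suslin's theorem \cite{su}, $(g_1,\dots,g_{m-1},g_m^{(m-1)!})$ is then the first row of an invertible matrix. Patching $S_e^m$ and $S_{e'}^m$ by this matrix gives a projective $S$-module of rank $m$ mapping onto $\Jcal_0$. This module is free by the Quillen--Suslin theorem.\fin

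\begin{theorem}\label{join}
Let $X_1,X_2$ be joined as in Definition \ref{joined}. Then $X_1\cup X_2$ can be defined by $c+r+s$ equations.
\end{theorem}

\demo Let $\Ical=(f)+(\alpha)+(\beta)+\fa\fb$. By $(*)$ we must show that $\ara(\Ical)\le c+r+s$. This is clear if $r=0$ or $s=0$, so let $r,s\ge1$. Put $C=\max\{r^s,s^r\}$ and fix an integer $N>2C+1$. In particular $N\ge r$ and $N\ge s$.

Apply Lemma \ref{triangle} with $\fc=(\alpha)^N$ and $\psi_i=\alpha_i^{2N}$ for $i\le r$. The triangle is symmetric in $a$ and $b$, so we may also apply it with $a$ and $b$ exchanged, to the ideal $(\beta)^N$ and the elements $\chi_j=\beta_j^{2N}$, $j\le s$. We obtain $\psi_m\in(\alpha)^N$ and $\chi_m\in(\beta)^N$, for $1\le m\le r+s$, such that every valuation satisfies
\begin{equation}\label{both}
\min_m v(T_m+\psi_m)\le 2NC\,v(\alpha),\qquad \min_m v(T_m+\chi_m)\le 2NC\,v(\beta).
\end{equation}
Now put both families in the same triangle:
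$$F_m=T_m+\psi_m+\chi_m,\qquad \Fcal=(f_1,\dots,f_c,F_1,\dots,F_{r+s})\subset\Ical .$$

{\it Claim. If $\fp\supset\Fcal$ is a prime ideal and $\fp+\Ical\ne S$, then $\fp\supset\Ical$.}

Choose a maximal ideal $\fm\supset\fp+\Ical$. We may assume $\fm\ne\fp$. The local domain $(S/\fp)_\fm$ is dominated by a discrete valuation ring of its field of fractions. This gives a valuation $v$ of $S$ which is positive on $\fm$ and infinite exactly on $\fp$. Set $y=v(\alpha)>0$ and $z=v(\beta)>0$.

Modulo $\fp$ we have $T_m+\psi_m\equiv-\chi_m$ and $T_m+\chi_m\equiv-\psi_m$. So (\ref{both}) gives $Nz\le 2NCy$ and $Ny\le 2NCz$, that is,
$$z\le 2Cy,\qquad y\le 2Cz .$$
Hence $y$ and $z$ are both finite or both infinite. Suppose that they are finite, and let $u=\min\{y,z\}>0$. Since $T_m\equiv-\psi_m-\chi_m$, we have $v(T_m)\ge Nu$ for all $m$. Using (\ref{gauss}) and the inclusions $(\alpha)\subset\fa$, $(\beta)\subset\fb$, we get
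$$Nu\le v(\fa)+v(\fb)\le y+z\le(2C+1)u,$$
contrary to the choice of $N$. Therefore $\fp$ contains $(\alpha)$ and $(\beta)$. It then contains every $\psi_m$ and $\chi_m$, hence every $T_m$, and by (\ref{gauss}) it contains $\fa\fb$. This proves the claim.

By the claim, each irreducible component of $V(\Fcal)$ is contained in $V(\Ical)$ or is disjoint from it. So $V(\Ical)$ is open and closed in $V(\Fcal)$, and Lemma \ref{bor} applies.\fin

\subsection{Attaching a cell}
In \cite{mo} and \cite{bt} a new variable comes with a new linear component. In the next lemma it comes with an arbitrary affine cell. The use of Nakayama's lemma in the proof is a standard device, see \cite{mk}.

\begin{lemma}\label{cell}
Let $X\subset\A^M$ be a closed cone and $w$ a nonzero linear form. Suppose that
\begin{itemize}
\item $X\cap V(w)$ is defined in the hyperplane $V(w)$ by $c$ equations;
\item $X\cap V(w-1)$, with its reduced structure, is isomorphic to $\A^d$ over $K$.
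\end{itemize}
Then $X$ can be defined by $\max\{c+1,M-d\}$ equations. If the given equations are forms, the new ones can be taken to be forms.
\end{lemma}

\demo Let $\Ical\subset S$ be the ideal of $X$, let $\Jcal=\Ical S_w$, and let $m=\max\{c,M-1-d\}$. The conormal module of $X\cap V(w-1)$ in $V(w-1)$ is projective of rank $M-1-d$, hence free by the Quillen--Suslin theorem. Homogenizing a basis, and completing with zeros, we find forms $h_1,\dots,h_m\in\Ical$ generating $\Jcal/\Jcal^2$.

Write $X\cap V(w)=V(f_1,\dots,f_m,w)$. Each $f_i$ lies in $\rad(\Ical+(w))$, so some power of $f_i$ is congruent modulo $w$ to an element $g_i\in\Ical$. Take integers $N\ge2$ and $l_i\ge1$, and put
$$F_i=g_i^N+w^{l_i}h_i\qquad(1\le i\le m).$$
Then $\Jcal=(F_1,\dots,F_m)S_w+\Jcal^2$. By Nakayama's lemma there is $e\in\Jcal$ with $(1-e)\Jcal\subset(F_1,\dots,F_m)S_w$. Thus $\Jcal=(F_1,\dots,F_m,e)$. Put $F_{m+1}=w^le$, with $l$ so large that $F_{m+1}\in w\Ical$.

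Where $w\ne0$, the polynomials $F_1,\dots,F_{m+1}$ generate $\Jcal$. On $V(w)$ they restrict to powers of $f_1,\dots,f_m$ and to zero. Hence they define $X$.

If the $f_i$ are forms, choose the $g_i$ homogeneous, and choose $N$ and the $l_i$ so that each $F_i$ is a form. Applying Nakayama's lemma in the degree zero part of $S_w$ gives $e$ of degree zero, so $F_{m+1}$ is also a form.\fin

\section{Grassmannians}
Let $2\le k\le n-2$ and $M=\binom nk$, and let $X\subset\A^M$ be the cone over $G(k,n)$. We index the Pl\"ucker coordinates by the partitions $\lambda$ with at most $k$ rows and $n-k$ columns: $p_\lambda$ is the coordinate attached to the set $\{\lambda_k+1,\lambda_{k-1}+2,\dots,\lambda_1+k\}$. We recall the following facts, see \cite[Chapter 9]{fu}.
\begin{itemize}
\item[(a)] $G(k,n)$ is the disjoint union of the Schubert cells $C_\lambda\simeq\A^{|\lambda|}$.
\item[(b)] $p_\lambda$ has no zero on $C_\lambda$, and $p_\mu$ vanishes on $C_\lambda$ unless $\mu\subset\lambda$.
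\item[(c)] If $\lambda$ is a rectangle with $i$ rows and $j$ columns, then $\bigcup_{\mu\subset\lambda}C_\mu$ is $G(i,i+j)$, with Pl\"ucker coordinates $p_\mu$, $\mu\subset\lambda$.
\item[(d)] The duality $G(i,i+j)\simeq G(j,i+j)$ acts on Pl\"ucker coordinates, up to signs, by transposing partitions.
\end{itemize}
Let $\Gamma$ be an {\it order ideal}, that is, a nonempty set of partitions closed under taking subpartitions. Let $\A^\Gamma\subset\A^M$ be the subspace where $p_\mu=0$ for all $\mu\notin\Gamma$, and put $X_\Gamma=X\cap\A^\Gamma$. By (b), $X_\Gamma$ is the cone over $\bigcup_{\lambda\in\Gamma}C_\lambda$.

\begin{corollary}\label{cells}
Let $\Gamma\subset\Gamma'$ be order ideals, and suppose that $|\lambda|\ge t$ for all $\lambda\in\Gamma'\setminus\Gamma$. If $X_\Gamma$ is defined in $\A^\Gamma$ by $|\Gamma|-t$ equations (resp.\ forms), then $X_{\Gamma'}$ is defined in $\A^{\Gamma'}$ by $|\Gamma'|-t$ equations (resp.\ forms).
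\end{corollary}

\demo Adding the partitions in order of increasing size, we may assume that $\Gamma'=\Gamma\cup\{\lambda\}$. By (b), $X_{\Gamma'}\cap V(p_\lambda)=X_\Gamma$ and $X_{\Gamma'}\cap V(p_\lambda-1)\simeq C_\lambda$. Apply Lemma \ref{cell} in $\A^{\Gamma'}$, with $w=p_\lambda$ and $d=|\lambda|$.\fin

\subsection{Equations for the cells of dimension at most four}
The next lemma is a special case of Barile's upper bound \cite{ba}. We prove it because we need the shape of the equations.

\begin{lemma}\label{pfaff}
Let $\nu\in\{4,5,6\}$. Let $p_{ij}$, $1\le i<j\le\nu$, be the Pl\"ucker coordinates of $G(2,\nu)$, and let $\fa$ be generated by the $r=\binom\nu2-6$ coordinates with $j\ge5$. The cone over $G(2,\nu)$ is defined by
$$q=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}$$
and $r$ elements of $\fa$.
\end{lemma}

\demo The cone is defined by the Pfaffians ${\rm Pf}_I$, $|I|=4$, of the alternating matrix $(p_{ij})$. We have ${\rm Pf}_{1234}=q$, and the others lie in $\fa$. For $\nu=4,5$ there are exactly $r$ others.

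Let $\nu=6$, so that $r=9$. For $10\le d\le18$ let $\theta_d$ be the sum of the ${\rm Pf}_I$ with $\sum_{i\in I}i=d$. Then $\theta_{10}=q$. The polynomials $\theta_{11},\dots,\theta_{18}$ and the $6\times6$ Pfaffian ${\rm Pf}$ are nine elements of $\fa$ vanishing on the cone.

Take a matrix outside the cone with ${\rm Pf}=0$. It has rank four, so its Pfaffians ${\rm Pf}_I$ are the Pl\"ucker coordinates of a point of $G(4,6)$, namely its image. Let $I$ index the Schubert cell containing this point, and let $d=\sum_{i\in I}i$. By (b) we have $\theta_d={\rm Pf}_I\ne0$. So the ten equations define the cone.\fin

\begin{proposition}\label{base}
Let $i,j\in\{2,3,4\}$ with $i\le k$ and $j\le n-k$. Let $\Gamma_1$ consist of the partitions with at most $2$ rows and $j$ columns, and $\Gamma_2$ of those with at most $i$ rows and $2$ columns. Put $\Gamma=\Gamma_1\cup\Gamma_2$. Then $X_\Gamma$ can be defined in $\A^\Gamma$ by $|\Gamma|-5$ equations.
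\end{proposition}

\demo The set $\Gamma_0=\Gamma_1\cap\Gamma_2$ consists of the six partitions contained in $(2,2)$. Denote by $x$, by $a_1,\dots,a_r$ and by $b_1,\dots,b_s$ the coordinates indexed by $\Gamma_0$, by $\Gamma_1\setminus\Gamma_0$ and by $\Gamma_2\setminus\Gamma_0$ respectively. Thus $|\Gamma|=6+r+s$.

By (c) and Lemma \ref{pfaff}, in $\A^\Gamma$ we have $X_{\Gamma_1}=V(q,\alpha_1,\dots,\alpha_r,b)$, with $q\in K[x]$ and all the $\alpha$'s in $(a)K[x,a]$. Using also (d), we have $X_{\Gamma_2}=V(q',\beta_1,\dots,\beta_s,a)$, with $q'\in K[x]$ and all the $\beta$'s in $(b)K[x,b]$. Both $q$ and $q'$ define $X_{\Gamma_0}$ in $\A^{\Gamma_0}$, so we may take $q'=q$.

Therefore $X_{\Gamma_1}$ and $X_{\Gamma_2}$ are joined along the quadric $X_{\Gamma_0}$. By Theorem \ref{join} their union $X_\Gamma$ is defined by $1+r+s=|\Gamma|-5$ equations.\fin

\subsection{Cohomological lower bound}
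In this subsection $K$ is algebraically closed. Cohomology is \'etale cohomology with coefficients in $\mathbb Z/\ell$, for a prime $\ell\ne{\rm char}\,K$, and Tate twists are omitted.

\begin{proposition}\label{lower}
Let $Y\subset\PP^{M-1}$ be a closed subset with ideal $\Ical$. If $\dim H^4(Y)>\dim H^2(Y)$, then $\ara(\Ical)\ge M-5$.
\end{proposition}

\demo Let $Z\subset\A^M$ be the cone over $Y$, let $U=\A^M\setminus Z$, and let $c=\ara(\Ical)$. The smooth variety $U$ is covered by $c$ affine open sets. An affine variety of dimension $M$ has no cohomology in degrees above $M$ \cite[VI.7.2]{mi}, so the Mayer--Vietoris sequence gives $H^i(U)=0$ for $i\ge M+c$. By Poincar\'e duality \cite[VI.11]{mi},
\begin{equation}\label{van}
H^i_c(U)=0\qquad\mbox{for } i\le M-c .
\end{equation}
Let $E$ be the total space of $\mathcal O_Y(-1)$. The complement of its zero section is $Z\setminus\{0\}$, so there is an exact sequence
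$$H^2(Y)\simeq H^4_c(E)\longrightarrow H^4(Y)\longrightarrow H^5_c(Z\setminus\{0\})\simeq H^5_c(Z).$$
By hypothesis the first arrow is not onto, so $H^5_c(Z)\ne0$. Since $H^5_c(\A^M)=0$, this group injects into $H^6_c(U)$. Now (\ref{van}) gives $M-c\le5$.\fin

If $Y$ is a closed union of Schubert cells, $\dim H^{2i}(Y)$ is the number of its cells of dimension $i$. So the proposition applies whenever $Y$ has one cell of dimension one and two cells of dimension two.

\subsection{Arithmetical rank of the Pl\"ucker ideal}

\begin{theorem}\label{main}
For every field $K$ and all $2\le k\le n-2$,
$$\ara(\Ical_{k,n})=\binom nk-5 .$$
\end{theorem}

\demo Take $\Gamma$ as in Proposition \ref{base}, with $i=\min\{k,4\}$ and $j=\min\{n-k,4\}$. A partition with at least three rows and at least three columns contains $(3,1,1)$, so it has size at least five. Hence every partition of size at most four in the $k\times(n-k)$ rectangle belongs to $\Gamma$. By Proposition \ref{base} and Corollary \ref{cells} with $t=5$, the cone $X$ is defined by $\binom nk-5$ equations.

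For the opposite inequality we may extend $K$ to its algebraic closure, as this cannot increase the arithmetical rank. The only cell of dimension one is $C_{(1)}$, and the cells of dimension two are $C_{(2)}$ and $C_{(1,1)}$. Proposition \ref{lower} concludes the proof.\fin

\begin{example}{\rm
Consider $G(3,6)$, with $20$ coordinates. The variables $a$ are indexed by $(3),(3,1),(3,2),(3,3)$, and the variables $b$ by the transposed partitions. Here $X_\Gamma\subset\A^{14}$ is the cone over $G(2,5)\cup G(3,5)$. It is defined by $q$, four Pfaffians $\alpha_i$, four Pfaffians $\beta_j$ and the sixteen products $a_ib_j$. Theorem \ref{join} puts the last $24$ quadrics into a triangle of $8$ lines, which leads to $9$ equations. The remaining cells
$$(3,1,1),\ (3,2,1),\ (3,2,2),\ (3,3,1),\ (3,3,2),\ (3,3,3)$$
have dimensions $5,6,7,7,8,9$ and cost one equation each. The total is $15$.}
\end{example}

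\section{Ara of some related ideals}
The same proof covers many Schubert varieties. We write $\lambda'$ for the transpose of $\lambda$.

\begin{corollary}
Let $\lambda$ be a partition with $\lambda_2\ge\min\{\lambda_1,4\}\ge2$ and $\lambda'_2\ge\min\{\lambda'_1,4\}\ge2$. The ideal of the Schubert variety $\overline{C_\lambda}\subset\PP^{M-1}$ has arithmetical rank $M-5$.
\end{corollary}

\demo Let $\Gamma'$ be the set of subpartitions of $\lambda$. Take $\Gamma$ as in Proposition \ref{base}, with $i=\min\{\lambda_1',4\}$ and $j=\min\{\lambda_1,4\}$. The hypothesis gives $\Gamma\subset\Gamma'$, and every element of $\Gamma'$ of size at most four lies in $\Gamma$. By Corollary \ref{cells}, $X_{\Gamma'}$ is defined in $\A^{\Gamma'}$ by $|\Gamma'|-5$ equations. Adding the $M-|\Gamma'|$ remaining coordinates gives $M-5$ equations. The lower bound is Proposition \ref{lower}.\fin

\begin{corollary}
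Let $K$ be algebraically closed, $G$ a simple simply connected group, and $P$ the maximal parabolic subgroup attached to a node $\gamma$ of the Dynkin diagram. Suppose that the nodes at distance at most three from $\gamma$ form a diagram of type $A$ in which $\gamma$ has two neighbours. Embed $G/P$ in $\PP^{M-1}$ by the complete linear system of the ample generator of its Picard group. Then its ideal has arithmetical rank $M-5$. In particular the arithmetical rank is
\begin{enumerate}
\item $\binom mk-5$ for the orthogonal Grassmannian $OG(k,m)$, if $k\ge2$ and $m\ge2k+9$;
\item $\binom{2n}k-\binom{2n}{k-2}-5$ for the symplectic Grassmannian $SG(k,2n)$, if $2\le k\le n-4$.
\end{enumerate}
\end{corollary}

\demo The variety $G/P$ is the union of Bruhat cells $C_u\simeq\A^{l(u)}$, indexed by the minimal coset representatives $u$ in the Weyl group. For each $u$ there is a linear form $p_u$, the extremal weight coordinate, which has no zero on $C_u$ and vanishes on $C_{u'}$ unless $u\le u'$; see \cite{bl}.

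Let $D$ be the subdiagram in the statement, and let $Y$ be the orbit of the base point under the Levi subgroup attached to $D$. It is a Schubert variety, isomorphic to some $G(k',n')$ with $2\le k'\le n'-2$. The line bundle $\mathcal O(1)$ restricts to the Pl\"ucker bundle of $Y$, whose space of sections is an irreducible module. So $Y$ lies in its linear span by the Pl\"ucker embedding.

If $u\ne1$, every reduced word for $u$ ends with the reflection $s_\gamma$. So the nodes occurring in $u$ form a connected set containing $\gamma$. If $l(u)\le4$ they all lie in $D$. Hence $Y$ contains every cell of dimension at most four, and Proposition \ref{lower} gives the lower bound.

Say that a closed cone is {\it good} if it is defined in its linear span $E$ by $\dim E-5$ equations. Adding linear equations, the same then holds in any linear space containing it. The cone over $Y$ is good by Theorem \ref{main}. Attach the other cells $C_u$ in order of increasing dimension. At each step apply Lemma \ref{cell} in the span of the new cone, with $w=p_u$ and $d=l(u)\ge5$. It shows that the new cone is good. So the cone over $G/P$ is good.\fin

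We end with homogeneous equations, for which our result is not sharp.

\begin{proposition}\label{forms}
For $2\le k\le n-2$ we have $\binom nk-5\le\ara_h(\Ical_{k,n})\le\binom nk-4$.
\end{proposition}

\demo The first inequality follows from Theorem \ref{main}. Let $\Gamma$ be the set of partitions not containing $(2,2)$. It consists of the empty partition and the $k(n-k)$ hooks. On the chart $p_\emptyset=1$, a point of $G(k,n)$ is the graph of a $k\times(n-k)$ matrix. Up to signs, the hook coordinates are its entries and the other coordinates are its minors of size at least two. The irreducible variety $X_\Gamma$ is therefore defined in $\A^\Gamma$ by the $2\times2$ minors of the matrix of hook coordinates. By \cite{bs}, the ideal of these minors is generated up to radical by $k(n-k)-3=|\Gamma|-4$ forms. Every partition outside $\Gamma$ has size at least four, so Corollary \ref{cells} applies with $t=4$.\fin

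\begin{remark}{\rm
\begin{enumerate}
\item For $k=2$ and $k=n-2$ the smaller value in Proposition \ref{forms} is the right one, by \cite{ba}. For $3\le k\le n-3$ we do not know which value occurs, because the proof of Theorem \ref{join} adds terms of different degrees. The larger value would give a homogeneous ideal with $\ara\ne\ara_h$. The existence of such an ideal is recorded as an open problem in \cite[Section 2]{va}.
\item For the linearly joined linear spaces of \cite{mo}, the arithmetical rank equals the projective dimension. The ring $S/\Ical_{k,n}$ is Cohen--Macaulay of dimension $k(n-k)+1$, so here the arithmetical rank exceeds the projective dimension by exactly $k(n-k)-4$.
\item Lemma \ref{cell} also applies to spinor varieties and to Lagrangian Grassmannians. What is missing in general for those families is an analogue of Proposition \ref{base} for the cells of small dimension.
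\end{enumerate}}
\end{remark}

\end{document}
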